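# Byzantine Distributed Function Computation: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anilkumar, Sangwan, Narayanan and Prabhakaran determined which functions of correlated sources a decoder can recover robustly when up to $s$ of $k$ users are malicious. We give a short, self-contained proof of their theorem, valid for every adversary structure. The decoder looks for an alibi for each user. It accuses a user who has none, and otherwise evaluates the function on one of the alibis. The analysis needs only Hoeffding's inequality and the fact that a polytope is the convex hull of its vertices. It also shows that distortion of order $n^{-1/2}$ is achievable at blocklength $n$, which is the best possible order in general.

## I. Introduction

In distributed function computation, several users observe correlated sources and report to a decoder, which wants a function of these sources and of its own side-information. In the byzantine version of the problem, introduced in [1], an unknown set of users may falsify their reports. The decoder succeeds if it either computes the function with small distortion or names one of those users. The main theorem of [1] says that this is possible exactly when the function satisfies a single-letter condition called *viability*. Informally, attacks that look alike to the decoder and have no culprit in common must agree on the value of the function.

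Most of the work in [1] lies in achievability. The general proof there uses seven lemmas, which carry out three tasks:

1. For each family of adversary sets with empty intersection, a symbol-by-symbol decoding function is constructed. A mixing argument shows that it is well defined.
2. These functions are shown to tolerate approximations, by two compactness arguments followed by two perturbation estimates.
3. Attacks with memory are handled by averaging over permutations and counting type classes.

In this paper the decoder searches for *source sequences* that could have produced its input. Several such sequences have a joint type, and this type is already, up to a small error, a distribution of the kind that viability constrains. No decoding function is needed, so the first task disappears. The second reduces to checking one linear inequality at the vertices of a polytope. For the third, we condition on what the adversary saw and sent, which leaves the remaining symbols independent.

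*Related works.* The problem and the characterization are due to [1], which builds on work on pseudo-signatures and broadcast [2], [3]. The result is reviewed in the survey [4]. We know of no earlier proof other than the one in [1]. From that proof we keep the rule of accusing a user who belongs to every plausible adversary set. Our converse is also theirs, with an expectation in place of the law of large numbers.

The tools we use are standard. Searching for a sequence that explains the observation, and then examining the joint type of competing explanations, is the method of Csiszár and Narayan for arbitrarily varying channels [5]. It is used for adversary identification in multiple access channels in [6]. Lemma 2 below is a form of conditional typicality. It corresponds to the type estimate of [1], and similar estimates for adversarial channels appear in [7], [8]. The vertex argument in Lemma 3 is an elementary instance of error bounds for linear inequalities, which go back to Hoffman [9]. None of these results is assumed below.

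## II. Notation

All alphabets are finite. We write $[k]=\{1,\dots,k\}$, $x_{\mathcal A}=(x_j)_{j\in\mathcal A}$ and $\mathcal X_{\mathcal A}=\prod_{j\in\mathcal A}\mathcal X_j$, where $\mathcal X_\varnothing$ is a single point. Functions act on sequences symbol by symbol. The fraction of positions at which two sequences differ is denoted by $d_{\mathrm H}$.

The *joint type* of sequences of length $n$ is the joint distribution of their symbols at a uniformly random position in $[n]$. Two probability mass functions (p.m.f.s) are *$\delta$-close* if they differ by at most $\delta$ in every entry.

## III. Problem Statement

Let $U=(X_1,\dots,X_k,Y)$ have a known p.m.f. $P$ on $\mathcal U=\mathcal X_1\times\dots\times\mathcal X_k\times\mathcal Y$. We do not assume that $P$ has full support. The source $U^n$ consists of $n$ independent copies of $U$. User $j$ observes $X_j^n$. The decoder observes $Y^n$ and wants $f(U^n)$, for a given $f:\mathcal U\to\mathcal Z$.

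An *adversary structure* is a collection $\mathbb A$ of subsets of $[k]$ with $\varnothing\in\mathbb A$. The adversary picks $\mathcal A\in\mathbb A$ and replaces $X_{\mathcal A}^n$ by a report $\bar X_{\mathcal A}^n$. The report is drawn from an arbitrary channel $W_{\mathcal A}(\bar x_{\mathcal A}^n\mid x_{\mathcal A}^n)$, which may have memory. The other users report truthfully. The decoder's *view* $V^n\in\mathcal U^n$ is thus $U^n$ with $X_{\mathcal A}^n$ replaced by $\bar X_{\mathcal A}^n$.

A decoder is a map $\phi:\mathcal U^n\to[k]\sqcup\mathcal Z^n$. An output is *$\gamma$-correct for $(\mathcal A,u^n)$* if it is either a user in $\mathcal A$ or a sequence $z^n$ with $d_{\mathrm H}(z^n,f(u^n))\le\gamma$. The error probability is

$$
\epsilon(\gamma,\phi)=\max_{\mathcal A\in\mathbb A}\ \sup_{W_{\mathcal A}}\ \mathbb P\big(\phi(V^n)\text{ is not $\gamma$-correct for }(\mathcal A,U^n)\big).
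$$

The function $f$ is *$\mathbb A$-robustly recoverable* if for every $\gamma>0$ there are decoders $\phi_n$ with $\liminf_{n}\epsilon(\gamma,\phi_n)=0$.

We also need notation for attacks on a single letter. Given $\mathcal A$, split each $u\in\mathcal U$ as $u=(a,b)$, where $a=x_{\mathcal A}$ and $b=(x_{\mathcal A^c},y)$. For a channel $W$ from $\mathcal X_{\mathcal A}$ to itself, let

$$
(P\circ W)\big((a,b),(\bar a,b')\big)=P(a,b)\,W(\bar a\mid a)\,\mathbb 1\{b'=b\}.
$$

This is the joint p.m.f. of source and view when $n=1$. Let $\mathcal K_{\mathcal A}$ be the set of all these p.m.f.s as $W$ varies.

## IV. The $(k=2,s=1)$ Case

We first describe the idea for two users, at most one of whom is malicious. This section is only a preview, and the proof does not rely on it.

Here viability says that $f(U_1)=f(U_2)$ almost surely whenever the laws of $(U_1,V)$ and $(U_2,V)$ lie in $\mathcal K_{\{1\}}$ and $\mathcal K_{\{2\}}$, respectively. Given the view $v^n$, the decoder makes two lists. List $i$ contains every $u^n$ whose joint type with $v^n$ is close to $\mathcal K_{\{i\}}$. If user 1 is honest, the true source is very likely to be on list 2. So the decoder can accuse user 1 when list 2 is empty, and likewise user 2 when list 1 is empty.

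Suppose neither list is empty, and take $u_1^n$ from the first and $u_2^n$ from the second. The joint type of $(v^n,u_1^n,u_2^n)$ nearly satisfies the hypothesis of viability, so $f(u_1^n)$ and $f(u_2^n)$ nearly agree. Two sequences on the same list can be compared through a sequence on the other list. Hence all listed sequences, including the true one, give nearly the same value of $f$, and the decoder may use any of them.

## V. Main Result

**Definition 1** ([1]). The function $f$ is *$\mathbb A$-viable* if the following holds. Let $\mathcal A_1,\dots,\mathcal A_m\in\mathbb A$ be distinct sets with empty intersection. Let $V,U_1,\dots,U_m$ be jointly distributed so that the law of $(U_i,V)$ lies in $\mathcal K_{\mathcal A_i}$ for each $i$. Then $f(U_1)=\dots=f(U_m)$ almost surely.

This is the definition of [1] in shorter notation. In the symbols used there, $V=(\underline X_{[k]},\underline Y)$, and $U_i$ is $V$ with $\underline X_{\mathcal A_i}$ replaced by $\widetilde X^i_{\mathcal A_i}$. The two conditions imposed there are that $U_i\sim P$ and that $\underline X_{\mathcal A_i}\leftrightarrow\widetilde X^i_{\mathcal A_i}\leftrightarrow(\underline X_{\mathcal A_i^c},\underline Y)$ is a Markov chain. Together they say exactly that $(U_i,V)$ has law $P\circ W$ for some channel $W$ on $\mathcal X_{\mathcal A_i}$.

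**Theorem 1.** *A function $f$ is $\mathbb A$-robustly recoverable if and only if it is $\mathbb A$-viable. Moreover, there is a constant $c\in(0,1]$, depending only on $P$ and $\mathbb A$, such that for every $\mathbb A$-viable $f$, every $n$ and every $\gamma\in(0,1]$, some decoder $\phi_n$ satisfies*

$$
\epsilon(\gamma,\phi_n)\le 4|\mathcal U|^2e^{-c^2\gamma^2n/2}.\tag{1}
$$

**Remark 1.** For $\mathbb A=\{\mathcal A:|\mathcal A|\le s\}$, the equivalence is the main theorem of [1], Theorem 5 there. For general $\mathbb A$ it is the extension given in the appendix of [1]. Exponential decay for fixed $\gamma$ is also shown in [1], but without a quantitative dependence on $\gamma$.

*Decoder.* Fix $\delta\in(0,1]$. A pair $(\mathcal A,u^n)\in\mathbb A\times\mathcal U^n$ is an *explanation* of the view $v^n$ if the joint type of $(u^n,v^n)$ is $\delta$-close to a member of $\mathcal K_{\mathcal A}$. An explanation is an *alibi* for user $j$ if $j\notin\mathcal A$.

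> If some user has no alibi, output that user. Otherwise, take an alibi $(\mathcal A_1,u_1^n)$ for user 1 and output $f(u_1^n)$.

Choices are made by any fixed rule. The analysis consists of two lemmas: the truth is an explanation, and explanations with no common culprit nearly agree on $f$.

**Lemma 2.** *For every $\mathcal A\in\mathbb A$ and every attack $W_{\mathcal A}$, the pair $(\mathcal A,U^n)$ is an explanation of $V^n$ with probability at least $1-4|\mathcal U|^2e^{-n\delta^2/2}$.*

**Lemma 3.** *There is a $c\in(0,1]$, depending only on $P$ and $\mathbb A$, with the following property. If $f$ is $\mathbb A$-viable and $(\mathcal A_0,u_0^n),\dots,(\mathcal A_k,u_k^n)$ are explanations of the same $v^n$ with $\bigcap_{i=0}^k\mathcal A_i=\varnothing$, then*

$$
d_{\mathrm H}\big(f(u_0^n),f(u_1^n)\big)\le\delta/c.
$$

**Remark 2.** The decoder need not enumerate $\mathcal U^n$. Being an explanation depends only on $\mathcal A$ and the joint type. It suffices to test the at most $(n+1)^{|\mathcal U|^2}$ joint types compatible with $v^n$, and then write down one sequence realizing the chosen type.

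## VI. An Example

By (1), any fixed error probability is achievable with distortion $O(n^{-1/2})$. The following example shows that this order cannot be improved in general. It is not needed for the proof of Theorem 1.

Let $k=s=1$. Let $X$ be a uniform bit, let $Y$ be $X$ passed through a binary symmetric channel with crossover probability $1/4$, and let $f(x,y)=x$. The only nontrivial collection in Definition 1 is $\{\varnothing,\{1\}\}$. For this collection $V\sim P$, so the attack satisfies $\sum_xP(x,y)W(\bar x\mid x)=P(\bar x,y)$. The matrix $P$ is invertible, so $W$ is the identity. Hence $f$ is viable.

Fix $\gamma\in(0,1/4]$ and a decoder $\phi$, and put $\epsilon=\epsilon(\gamma,\phi)$. Let $\mathcal G$ be the set of views on which $\phi$ outputs a sequence within distance $\gamma$ of the user's report. The honest case gives $P^n(\mathcal G)\ge1-\epsilon$.

Now let the user flip each bit independently with probability $4\gamma$. The view then has law $Q^n$, where $Q$ is defined like $P$ but with crossover probability $1/4+2\gamma$. If the view lies in $\mathcal G$ and the output is $\gamma$-correct, then at most $2\gamma n$ bits were flipped. Chebyshev's inequality therefore gives $Q^n(\mathcal G)\le\epsilon+1/(\gamma n)$.

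Since $D(Q\|P)\le\chi^2(Q\|P)=64\gamma^2/3$, Pinsker's inequality gives $P^n(\mathcal G)-Q^n(\mathcal G)\le4\gamma\sqrt n$. Thus

$$
2\epsilon\ge1-4\gamma\sqrt n-\frac1{\gamma n}.
$$

At $\gamma=1/(8\sqrt n)$, every decoder has error probability at least $1/4-4/\sqrt n$.

## VII. Proof of Theorem 1

### A. Converse

Take $\mathcal A_1,\dots,\mathcal A_m$ and $(V,U_1,\dots,U_m)$ as in the hypothesis of Definition 1, and draw $n$ independent copies of this tuple. For each $i$, the pair $(U_i^n,V^n)$ is distributed as the source and the view under a memoryless attack by $\mathcal A_i$. So for any decoder $\phi_n$, with probability at least $1-m\,\epsilon(\gamma,\phi_n)$, the output $\phi_n(V^n)$ is $\gamma$-correct for all $m$ pairs $(\mathcal A_i,U_i^n)$.

Such an output cannot be a user, since no user lies in every $\mathcal A_i$. It is therefore a sequence within distance $\gamma$ of every $f(U_i^n)$. By the triangle inequality, for all $i,j$,

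$$
\mathbb P\big(f(U_i)\ne f(U_j)\big)=\mathbb E\,d_{\mathrm H}\big(f(U_i^n),f(U_j^n)\big)\le2\gamma+m\,\epsilon(\gamma,\phi_n).
$$

If $f$ is robustly recoverable, the right side can be made arbitrarily small. Hence $f$ is viable. $\blacksquare$

### B. Achievability

*1) Two standard facts.*

- **Hoeffding's inequality** [10]. An average of $n$ independent $[0,1]$-valued random variables differs from its mean by more than $\delta/2$ with probability at most $2e^{-n\delta^2/2}$.
- **Vertices of polytopes** [11]. A bounded subset of $\mathbb R^d$ defined by finitely many linear equations and non-strict linear inequalities is the convex hull of finitely many of its points, called its vertices.

*2) Proof of Lemma 2.* Split the source and the view at time $t$ according to $\mathcal A$, as $(A_t,B_t)$ and $(\bar A_t,B_t)$. Let $T$ denote the joint type of $(A^n,\bar A^n,B^n)$, and also its marginals. Let $W(\bar a\mid a)=T(a,\bar a)/T(a)$ be the empirical channel of the attack. The p.m.f.s $W(\cdot\mid a)$ and $P(\cdot\mid a)$ are chosen arbitrarily when $T(a)=0$ and $P(a)=0$, respectively. Then

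$$
\begin{aligned}
T(a,\bar a,b)-P(a,b)W(\bar a\mid a)
={}&\big[T(a,\bar a,b)-T(a,\bar a)P(b\mid a)\big]\\
&+\big[T(a)-P(a)\big]\,W(\bar a\mid a)P(b\mid a).
\end{aligned}\tag{2}
$$

The adversary draws $\bar A^n$ from $A^n$ alone. So, given $(A^n,\bar A^n)$, the symbols $B_t$ are independent with laws $P(\cdot\mid A_t)$. Under this conditioning, the first bracket in (2) is an average of $n$ independent indicators minus its mean. The second bracket has the same form without conditioning.

By Hoeffding's inequality, each bracket exceeds $\delta/2$ in absolute value with probability at most $2e^{-n\delta^2/2}$. There are at most $|\mathcal U|^2$ triples $(a,\bar a,b)$. Hence, with probability at least $1-4|\mathcal U|^2e^{-n\delta^2/2}$, the left side of (2) is at most $\delta$ in absolute value for all of them.

In that case the joint type of $(U^n,V^n)$ is $\delta$-close to $P\circ W\in\mathcal K_{\mathcal A}$, since both vanish on the entries with $b'\ne b$. $\blacksquare$

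*3) Proof of Lemma 3.* There are finitely many lists $\mathcal A_0,\dots,\mathcal A_k$ with empty intersection, so it suffices to find $c$ for each one. Fix such a list.

Consider all tuples $(Q,W_0,\dots,W_k,\tau)$ in which $Q$ is a p.m.f. of $(V,U_0,\dots,U_k)$ on $\mathcal U^{k+2}$, each $W_i$ is a channel on $\mathcal X_{\mathcal A_i}$, $\tau\in[0,1]$, and

$$
-\tau\le Q_{U_iV}(u,v)-(P\circ W_i)(u,v)\le\tau\qquad\text{for all }i,u,v.
$$

Since $P$ is fixed, all these constraints are linear, and the tuples form a polytope. Choose $c\in(0,1]$ so that every vertex has either $\tau=0$ or $\tau\ge c$. This choice does not involve $f$, $n$ or $\delta$.

Let $\Delta=Q\big(f(U_0)\ne f(U_1)\big)$. This is a linear function on the polytope, with values in $[0,1]$. We claim that $\Delta=0$ when $\tau=0$. Indeed, $Q_{U_iV}\in\mathcal K_{\mathcal A_i}$ then holds for all $i$, which is the hypothesis of Definition 1 except that sets may repeat. Repetitions do no harm:

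- If $\mathcal A_i\ne\mathcal A_j$, keep one index for each distinct set, including $i$ and $j$. Viability gives $f(U_i)=f(U_j)$ almost surely. This settles the case $\mathcal A_0\ne\mathcal A_1$.
- If $\mathcal A_0=\mathcal A_1\ne\mathcal A_j$ for some $j$, it follows that $f(U_0)=f(U_j)=f(U_1)$ almost surely.
- If all the sets are equal, they are empty, and $U_0=V=U_1$ almost surely.

Therefore the linear inequality $\Delta\le\tau/c$ holds at every vertex, and hence on the whole polytope.

Now let $Q$ be the joint type of $(v^n,u_0^n,\dots,u_k^n)$. By the definition of an explanation, there are channels $W_i$ such that $(Q,W_0,\dots,W_k,\delta)$ lies in the polytope. At this point $\Delta=d_{\mathrm H}(f(u_0^n),f(u_1^n))$, and the lemma follows. $\blacksquare$

*4) Achievability proof of Theorem 1.* Let $f$ be viable, let $\gamma\in(0,1]$, and run the decoder with $\delta=c\gamma$. Fix any $\mathcal A\in\mathbb A$ and any attack. By Lemma 2, to prove (1) it suffices to show that the output is $\gamma$-correct whenever the true pair $(\mathcal A,U^n)$ is an explanation of $V^n$.

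In that case the true pair is an alibi for every user outside $\mathcal A$. So if the decoder outputs a user, that user is in $\mathcal A$.

Otherwise every user $j$ has an alibi $(\mathcal A_j,u_j^n)$, where for $j=1$ we take the one the decoder used. Since $j\notin\mathcal A_j$, these sets have empty intersection. Lemma 3, with the true pair as $(\mathcal A_0,u_0^n)$, gives

$$
d_{\mathrm H}\big(f(U^n),f(u_1^n)\big)\le\delta/c=\gamma.
$$

This proves (1). Since $\epsilon(\gamma,\phi)$ is nonincreasing in $\gamma$, the function $f$ is robustly recoverable. $\blacksquare$
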